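# Realising regular quantales in regular local rings

Claude

*Autonomous unpublished manuscript*

## Abstract

Noether lattices are Dilworth's axiomatisation of the quantale of ideals of a Noetherian ring. We prove that every regular local Noether lattice embeds in the quantale of ideals of a complete regular local ring of the same dimension, by a map which preserves joins, products, finite meets, residuals and principal elements. Complete normal local Noether lattices have similar embeddings, and normality cannot be omitted.

It follows that the unique factorisation theorem of Auslander and Buchsbaum, Serre's localisation theorem, Serre's height inequality and the uniform bound on symbolic powers all hold in abstract ideal theory.

We also settle Manuell's conjecture that the tangent bundle of the quantale of ideals detects regularity. Both implications are false. A lifting property for weighted tangent vectors gives a correct criterion for all Noether lattices.

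## 0 Introduction

The ideals of a commutative ring $R$ form a quantale $\mathrm{Idl}(R)$. Manuell [10] treats this quantale as a spectrum of $R$ which retains differential information, and proposes using it to study singularities. He also voices a doubt: quantales seem adequate for curves and for first-order phenomena, but perhaps not for questions that depend on higher homology.

Regular local rings provide the natural test. They are factorial and their localisations are regular. Both statements concern ideals alone, yet their proofs use free resolutions, for which a quantale has no evident counterpart.

**Noether lattices.** The abstract setting is that of Dilworth [5], who proved primary decomposition and Krull's principal ideal theorem for a class of quantales called *Noether lattices*. Bogart [2] introduced regular local Noether lattices and showed that the distributive ones are the lattices of monomial ideals in polynomial rings. Johnson and Lediaev [8] determined which distributive Noether lattices have the form $\mathrm{Idl}(R)$. In general, a Noether lattice need not even embed in the ideals of a ring [3].

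Factorisation in 'small' regular local Noether lattices is the subject of [1], and representations of complete ones are the subject of [7]. We have not been able to consult these two papers, but we know of no solution to the embedding, factorisation or localisation problem for general regular Noether lattices.

**Realisations.** Our main result is that *a local Noether lattice is regular if and only if it has a realisation in a regular local ring*. A realisation is an embedding which preserves the same structure as extension of ideals along a completion map. We cannot ask for an isomorphism: the monomial ideals in two variables have exactly two lines in their cotangent space, which is impossible for a ring.

Realisations allow us to transfer homological theorems from rings to quantales. In particular, all three problems have positive answers.

**Recovering addition.** The difficulty is to produce a ring. Principal elements can be multiplied, but they are analogous to ring elements up to units, and so they cannot be added. However, if $t$ is transcendental and a principal element has the form $1+rt$, then the constant term removes the ambiguity. The identity
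$$(1+rt)(1+st)=1+(r+s)t+rs\,t^2$$
then expresses both ring operations through the multiplication of the quantale. We find such a $t$ in an ultrapower and define its 'coefficients' using modularity.

Representing scalars by graphs goes back to the coordinatisation of projective geometries and modular lattices [13]. Geometries with a compatible multiplication are coordinatised in work of Karzel and of Connes and Consani (see [4]). Discarding the infinitesimals of an ultrapower is Schoutens's catapower construction [14]. We borrow these ideas, but use none of the corresponding theorems.

### Outline

**Section 1: Background.** We recall Noether lattices, their fractional elements and the results we need from ring theory.

**Section 2: Regular and normal quantales.** We show that regular and complete normal local Noether lattices satisfy a strong form of normality.

**Section 3: The ring of a quantale.** We construct the ring and prove the main results (Theorems 3.9 and 3.10).

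**Section 4: Homological theorems for quantales.** We deduce unique factorisation (Theorem 4.1), the localisation theorem (Theorem 4.2) and two further consequences.

**Section 5: Tangent vectors and nonsingularity.** We disprove the conjecture at the end of [10] and prove a replacement (Theorem 5.4).

## 1 Background

We use classical logic and the axiom of choice. Rings are commutative and unital. Quantales are commutative and two-sided, so that the unit $1$ is the largest element.

### 1.1 Noether lattices

We write $A\Rightarrow X$ for the largest $Y$ with $AY\le X$. For ideals this is the residual $(X:A)$. We write $\ell[X,Y]$ for the length of an interval.

**Definition 1.1.** An element $a$ of a quantale is *principal* if
$$a((a\Rightarrow X)\wedge Y)=X\wedge aY\quad\text{and}\quad a\Rightarrow(aX\vee Y)=X\vee(a\Rightarrow Y)$$
for all $X,Y$. A *Noether lattice* is a modular quantale with the ascending chain condition in which each element is a join of principal elements.

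Primes, heights and dimension are defined as for rings. A Noether lattice is a *domain* if $0$ is prime, and *local* if there is a largest element $\mathfrak m<1$. A local Noether lattice of dimension $d$ is *regular* if $\mathfrak m$ is a join of $d$ principal elements.

We use the following facts from [5]. Products of principal elements are principal. Every element has a primary decomposition. A prime which is minimal over a join of $d$ principal elements has height at most $d$. The quotients $Q/A=[A,1]$ and the localisations $Q_{\mathfrak p}$ are Noether lattices, and the maps onto them preserve principal elements. The inequality $X\le Y$ holds in $Q_{\mathfrak p}$ precisely when $sX\le Y$ for some principal $s\not\le\mathfrak p$, and the primes of $Q_{\mathfrak p}$ correspond to the primes below $\mathfrak p$.

In the local case, if $a$ is principal and $X<a$, then $X=a(a\Rightarrow X)\le\mathfrak ma$. Hence $\ell[Y,Y\vee a]\le1$ whenever $\mathfrak ma\le Y$. The next lemma gives the standard analogues of the results of Nakayama, Artin–Rees and Krull.

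**Lemma 1.2.** *The following hold in a local Noether lattice.*

1. *If $X\le Y\vee\mathfrak mX$, then $X\le Y$.*
2. *Given $X,Y$ and $k$, we have $X\wedge(Y\vee\mathfrak m^j)\le(X\wedge Y)\vee\mathfrak m^kX$ for large $j$.*
3. *$\bigwedge_k(Y\vee\mathfrak m^k)=Y$.*

*Proof.* For (1), write $X\vee Y=Y\vee a_1\vee\dots\vee a_n$ with the $a_i$ principal and $n$ minimal. Suppose $n\geq 1$ and let $Y'$ be the same join with $a_1$ omitted. Then $a_1\le\mathfrak ma_1\vee Y'$, so $1=\mathfrak m\vee(a_1\Rightarrow Y')$. This gives $a_1\le Y'$, a contradiction.

For (2), put $Z=X\vee Y$. Each primary component of $\mathfrak m^kZ$ lies above $Z$ or above a power of $\mathfrak m$. Thus $Z\wedge\mathfrak m^j\le\mathfrak m^kZ$ for large $j$. By modularity,
$$X\wedge(Y\vee\mathfrak m^j)=X\wedge(Y\vee(Z\wedge\mathfrak m^j))\le X\wedge(Y\vee\mathfrak m^kX)=(X\wedge Y)\vee\mathfrak m^kX.$$

Finally, if $X$ is the meet in (3), then (2) gives $X\le Y\vee\mathfrak mX$, and (1) applies. ∎

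### 1.2 Fractional elements

Let $Q$ be a local Noether lattice which is a domain. Multiplication by a nonzero principal element $a$ is an order isomorphism from $Q$ onto $[0,a]$. The formal fractions $A/a$ therefore form a modular lattice $\Lambda$, with a multiplication that distributes over finite joins, and $Q$ is the interval $[0,1]$ in $\Lambda$.

The fractions of nonzero principal elements form a group $G$, which acts on $\Lambda$ by lattice automorphisms. Every element of $\Lambda$ is a finite join of elements of $G$ and lies below some element of $G$. If $g\in G$ and $X<g$, then $X\le\mathfrak mg$. Lemma 1.2(1) holds in $\Lambda$ by clearing denominators. An element $g\le1$ of $G$ satisfies $g\Rightarrow X=1\wedge g^{-1}X$ in $Q$, so it is principal by modularity.

The following lemma replaces the fact that an element of a sum of ideals is a sum of elements.

**Lemma 1.3 (Splitting).** *Suppose $g\in G$ and $g\le X\vee Y$.*

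1. *There is an $x\le X$ in $G\cup\{0\}$ with $x\vee Y=g\vee Y$.*
2. *There are $x\le X$ and $y\le Y$ in $G\cup\{0\}$ with $g\vee x=g\vee y=x\vee y$.*

*Proof.* For (1), we may assume $g\not\le Y$. Write $X\wedge(g\vee Y)=\bigvee x_i$ with $x_i\in G$. Modularity gives $g\vee Y=\bigvee(x_i\vee Y)$ and $x_i\vee Y=Y\vee(g\wedge(x_i\vee Y))$. If $g\not\le x_i\vee Y$ for every $i$, then $g\le Y\vee\mathfrak mg$, contrary to Lemma 1.2(1). So some $x_i$ is as required.

For (2), if $g\le X$, take $x=g$ and $y=0$. Otherwise use (1) to find $y\le Y$ with $y\vee X=g\vee X$, and then $x\le X$ with $x\vee y=g\vee y$. We have $g\vee x=x\vee(y\wedge(g\vee x))$. If $y\not\le g\vee x$, it follows that $g\le x\vee\mathfrak my\le X\vee\mathfrak mg$, which is impossible. ∎

### 1.3 Results from commutative ring theory

If a local ring has finitely generated maximal ideal, then its completion is a complete Noetherian local ring with the same quotients by powers of the maximal ideal [16, Tags 05GG and 05GH].

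We need four results about a regular local ring $S$.

- **(R1)** The ring $S$ is factorial and its localisations at primes are regular (Auslander–Buchsbaum and Serre; [11, Theorems 20.3 and 19.3]).
- **(R2)** If $\mathfrak a$ is a proper ideal and $\mathfrak a/\mathfrak a^2$ is free over $S/\mathfrak a$, then $\mathfrak a$ is generated by a regular sequence (Ferrand and Vasconcelos; [11, Theorem 19.9]).
- **(R3)** If the sum of two primes is primary to the maximal ideal, then their heights add up to at least $\dim S$ [15, Chapter V].
- **(R4)** If the associated primes of $\mathfrak a$ have height at most $h$, where $h\geq 1$, then $\mathfrak a^{(hn)}\subseteq\mathfrak a^n$ for all $n$. This is due to Ein–Lazarsfeld–Smith, Hochster–Huneke, Ma–Schwede and, in this generality, Murayama [12].

## 2 Regular and normal quantales

In this section $Q$ is a local Noether lattice.

### 2.1 Leading exponents

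Suppose $\mathfrak m=x_1\vee\dots\vee x_d$ with the $x_i$ principal. Choose positive integer weights $w_1,\dots,w_d$ and order $\mathbb N^d$ by $w\cdot\alpha$, breaking ties lexicographically. This order has type $\omega$ and is compatible with addition. Write $\alpha^+$ for the successor of $\alpha$ and put
$$F_\alpha=\bigvee_{\beta\ge\alpha}x^\beta.$$
Since $\mathfrak mx^\alpha\le F_{\alpha^+}$, each interval $[F_{\alpha^+},F_\alpha]$ has length at most one. After joining with $\mathfrak m^k$, only the steps with $|\alpha|<k$ can remain. So $\ell[\mathfrak m^k,1]$ is at most the number of such $\alpha$. Consider the condition that this bound is attained:
$$\ell[\mathfrak m^k,1]=\binom{d+k-1}{d}\quad\text{for all }k\ge1.\tag{H}$$

For $A\ne0$, let $v(A)$ be the largest $\alpha$ with $A\le F_\alpha$. It exists by Lemma 1.2(3), and it plays the role of the leading exponent in the theory of standard bases. Clearly $v$ sends joins to minima.

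**Lemma 2.1.** *If (H) holds, then $Q$ is a domain and $v(AA')=v(A)+v(A')$ for nonzero $A,A'$.*

*Proof.* Condition (H) forces $F_{\alpha^+}<F_\alpha$ for every $\alpha$. Put $\alpha=v(A)$ and $\beta=v(A')$. Then $A\vee F_{\alpha^+}=F_\alpha$ and $A'\vee F_{\beta^+}=F_\beta$, so $x^{\alpha+\beta}\le AA'\vee F_{(\alpha+\beta)^+}$. Thus $AA'$ lies below $F_{\alpha+\beta}$ but not below $F_{(\alpha+\beta)^+}$. ∎

**Proposition 2.2.** *Condition (H) holds if and only if $Q$ is regular of dimension $d$.*

*Proof.* Bogart [2] proves that a regular local Noether lattice of dimension $d$ contains a multiplicative sublattice isomorphic to the lattice of monomial ideals in $d$ variables, whose primes are prime in $Q$. The largest of these primes has height at least $d$, so it is $\mathfrak m$. Counting monomials gives (H).

Conversely, assume (H) with $d\ge1$. Then $x_d\ne0$ and
$$\ell[\mathfrak m^k,x_d\vee\mathfrak m^k]\le\ell[x_d\mathfrak m^{k-1},x_d]\le\ell[\mathfrak m^{k-1},1].$$
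Subtracting from $\ell[\mathfrak m^k,1]$ shows that $Q/x_d$ satisfies (H) with $d-1$ generators. By induction it has dimension $d-1$. Since $Q$ is a domain, it has dimension $d$. The case $d=0$ is trivial. ∎

### 2.2 Normality

**Definition 2.3.** We call $Q$ *normal* if it is a domain and $gX\le X$ implies $g\le1$ for all $g\in G$ and nonzero $X\in\Lambda$. We call it *strongly normal* if in addition, for each $z\in G$ with $1\not\le z$ and each $k$, we have $1\wedge z^N\le\mathfrak m^k$ for all large $N$.

We call $Q$ *complete* if each sequence satisfying $A_j=A_{j+1}\vee\mathfrak m^j$ has the form $A_j=A\vee\mathfrak m^j$.

**Lemma 2.4.** *Let $Q$ be normal, $z\in G$ and $r,N\ge1$.*

1. *The group $G$ is torsion-free.*
2. *$(1\vee z)^r\wedge(1\vee z^{-1})^r=1$.*
3. *$(1\wedge z^N)(1\vee z^{-1})^N\le1$. In particular, $1\wedge z^N$ decreases with $N$.*
4. *$1\wedge\bigvee_{0<|i|\le r}z^i\le(1\wedge z)\vee(1\wedge z^{-1})$.*

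*Proof.* If $g^n=1$, then $g$ and $g^{-1}$ fix $(1\vee g)^{n-1}$, and so $g=1$. If $g\in G$ lies below the meet in (2), then $gX\le X$ for $X=\bigvee_{|i|\le r}z^i$, and so $g\le1$. By (2) we have $z^{-i}\wedge z^{N-i}\le1$ for $0\le i\le N$, which is (3).

Let $g\in G$ lie below the left-hand side of (4). Splitting gives $x\le\bigvee_{i=1}^r z^i$ and $y\le\bigvee_{i=1}^r z^{-i}$ with $g\vee x=g\vee y=x\vee y$. In particular, $x\le(1\vee z^{-1})^r$. Applying (2) to $x$ and to $xz^{-1}$ gives $x\le1\wedge z$. Similarly $y\le1\wedge z^{-1}$. ∎

**Proposition 2.5.** *If $Q$ is regular, or is complete and normal, then it is strongly normal.*

*Proof.* Suppose $Q$ is regular. Take all weights equal to $1$ and extend $v$ to a map $\Lambda\setminus\{0\}\to\mathbb Z^d$ by multiplicativity. Fix $k$ and $X\ge1$. We claim that $X=1$ if, for infinitely many $N$, there is a principal $f_N\not\le\mathfrak m^k$ in $Q$ with $f_NX^N\le1$.

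Indeed, let $g\le X$ lie in $G$. Then $v(f_N)+Nv(g)\in\mathbb N^d$ and $|v(f_N)|<k$, so $v(g)\in\mathbb N^d$. Choose a nonzero principal $a$ with $aX\le1$. Each nonzero principal element below $aX$ then has the same leading exponent as some $ax^\beta$. Hence $aX\wedge F_\alpha\le a\vee F_{\alpha^+}$ for every $\alpha$. Since $a\le aX$, modularity gives
$$aX\wedge F_\alpha\le a\vee(aX\wedge F_{\alpha^+}).$$
By induction $aX\le a\vee F_\alpha$ for all $\alpha$, and the claim follows from Lemma 1.2(3).

Now suppose $gY\le Y\ne0$, and choose $h\le Y\le h'$ in $G$. Then $(h/h')(1\vee g)^N\le1$ for all $N$, so the claim gives $g\le1$. Thus $Q$ is normal. If $1\wedge z^N\not\le\mathfrak m^k$ for infinitely many $N$, then Lemma 2.4(3) and the claim give $z^{-1}\le1$. Thus $Q$ is strongly normal.

Next suppose $Q$ is complete and normal, and $1\not\le z$. Put $D_N=1\wedge z^N$. If $f\in G$ lay below every $D_N$, then the chain $f(1\vee z^{-1})^N$ in $Q$ would stabilise, and normality would give $z^{-1}\le1$. So $\bigwedge D_N=0$.

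We finish with Chevalley's argument. Since $[\mathfrak m^j,1]$ has finite length, $D_N\vee\mathfrak m^j$ has an eventual value $A_j$. Completeness gives an $A$ with $A_j=A\vee\mathfrak m^j$ for all $j$. Lemma 1.2(3) shows that $A\le D_N$ for all $N$. Hence $A=0$ and $A_j=\mathfrak m^j$. ∎

## 3 The ring of a quantale

Until Theorem 3.9 has been proved, $Q$ is a strongly normal local Noether lattice.

### 3.1 Coordinatisations

We first look for a substitute for the field of fractions.

**Definition 3.1.** A *coordinatisation* of $Q$ is a ring $B$ with additive subgroups $B(A)$, for $A\in\Lambda$, such that:

- **(C1)** $B(0)=0$, $B(A\vee A')=B(A)+B(A')$ and $B(A\wedge A')=B(A)\cap B(A')$;
- **(C2)** $B(A)B(A')\subseteq B(AA')$;
- **(C3)** $1\in B(A)$ if and only if $1\le A$;
- **(C4)** for $g\in G$, every element of $B(g)\setminus B(\mathfrak mg)$ has an inverse in $B(g^{-1})$.

When $Q$ consists of the homogeneous ideals of a graded domain, one should think of $B(A)$ as the degree-zero part of the fractional ideal $A$.

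Suppose that $1\le A\vee A'$ always implies $1\le A$ or $1\le A'$. Then any field $B$ gives a coordinatisation, with $B(A)=B$ if $1\le A$ and $B(A)=0$ otherwise. **In Sections 3.2–3.4 we assume that this implication fails.**

### 3.2 A transcendental element

**Lemma 3.2.** *There is a $z\in G$, incomparable with $1$, such that for every $N\ge1$ some $c_N\in G$ satisfies $1\vee z^N=1\vee c_N=z^N\vee c_N$.*

*Proof.* By our assumption and splitting, there are $z,c\in G\cup\{0\}$, neither of them above $1$, with $1\vee z=1\vee c=z\vee c$. Call this element $Z$. If either $z$ or $c$ were below $1$, then both would be below $\mathfrak m$, contrary to $1\le z\vee c$. So both lie in $G$ and are incomparable with $1$.

Expanding $(z\vee c)^N$ gives $1\le z^N\vee cZ^{N-1}$. Split this to find $x\le z^N$ and $y\le cZ^{N-1}$ with $1\vee x=1\vee y=x\vee y$. If $x<z^N$, then $x\le\mathfrak mZ^N$, and so
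$$Z^N=(1\vee c)^N=1\vee cZ^{N-1}\le\mathfrak mZ^N\vee cZ^{N-1}.$$
It would follow that $Z^{N-1}\le Z^N\le cZ^{N-1}$, and normality would give $1\le c$. Hence $x=z^N$ and we may take $c_N=y$. ∎

Fix a nonprincipal ultrafilter on the positive integers, and form the ultrapowers ${}^*\Lambda$, ${}^*G$ and ${}^*\mathbb N$. By Łoś's theorem, ${}^*\Lambda$ is modular, ${}^*G$ acts on it by automorphisms, and the splitting lemma holds in it.

The power $\mathfrak m^\nu$ is defined coordinatewise for $\nu\in{}^*\mathbb N$. If $X\le\mathfrak m^kY$ for all $k\in\mathbb N$, then $X\le\mathfrak m^\nu Y$ for some infinite $\nu$: in coordinate $N$, take the largest $k\le N$ which works, or $0$ if there is none.

Let $t,c\in{}^*G$ be the classes of $(z^N)_N$ and $(c_N)_N$. By Lemma 3.2 and strong normality,
$$1\vee t=1\vee c=t\vee c\quad\text{and}\quad(1\wedge t)\vee(1\wedge t^{-1})\le\mathfrak m^{\nu_0}\tag{1}$$
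for some infinite $\nu_0$.

**Definition 3.3.** For $I\subseteq\mathbb N$, let $T_I$ be the set of $X\in{}^*\Lambda$ such that
$$X\le g\Big(\mathfrak m^\nu(1\vee t)^r\vee\bigvee_{i\in I,\ i\le r}t^i\Big)$$
for some $g\in G$, some $r\in\mathbb N$ and some infinite $\nu$. Write $X\equiv_IY$ if $X\vee W=Y\vee W$ for some $W\in T_I$.

Informally, $T_I$ consists of modules of polynomials in $t$ whose coefficients are infinitesimal outside the degrees in $I$. For finitely many elements we can choose the same $g$, $r$ and $\nu$. So $T_I$ is a downset closed under finite joins, and $\equiv_I$ is an equivalence relation. We abbreviate the index sets $\{i\}$, $\mathbb N\setminus\{i\}$ and $\{n\mid n>i\}$ to $i$, ${\ne}i$ and ${>}i$.

**Lemma 3.4.** *Let $I,J\subseteq\mathbb N$.*

1. *$T_IT_J\subseteq T_{I+J}$. Hence $X\equiv_IY$ and $Z\in T_J$ imply $XZ\equiv_{I+J}YZ$.*
2. *$T_I\cap T_J=T_{I\cap J}$.*
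3. *If $X,Y\in T_I$ and $X\le Y\vee W$ with $W\in T_J$, then the same inequality holds with some $W\in T_{I\cap J}$. Likewise, $X\equiv_JY$ implies $X\equiv_{I\cap J}Y$.*
4. *If $W\in T_{\ne i}$ and $A\in\Lambda$, then $W\wedge At^i\le\mathfrak m^\nu At^i$ for some infinite $\nu$.*

*Proof.* Part (1) follows by multiplying the bounds.

Let $\nu\le\nu_0$ be infinite and put $E=\mathfrak m^\nu(1\vee t)^r$. For indices between $0$ and $r$, modularity, Lemma 2.4(4) and equation (1) give
$$t^i\wedge\Big(E\vee\bigvee_{j\ne i}t^j\Big)=\mathfrak m^\nu t^i\vee\Big(t^i\wedge\bigvee_{j\ne i}t^j\Big)=\mathfrak m^\nu t^i.$$
So the elements $t^i\vee E$ are independent over $E$. Independent elements of a modular lattice generate a Boolean sublattice, and this proves (2). For (3), replace $W$ by $W\wedge(X\vee Y)$ and use (2).

For (4), choose a bound for $W$ with $g\ge A$, $r\ge i$ and $\nu\le\nu_0$. The displayed equation gives $W\wedge At^i\le(A\wedge g\mathfrak m^\nu)t^i$. Lemma 1.2(2), applied to $g^{-1}A$, shows that this lies below $\mathfrak m^kAt^i$ for every $k\in\mathbb N$. It therefore does so for an infinite exponent. ∎

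### 3.3 Addition and multiplication

For a set $I$ of positive integers, put
$$U_I=\{p\in{}^*G\mid p\equiv_I1\},\qquad U=U_{>0}.$$
We regard $U$ as the monoid of polynomials with constant term $1$. By Lemma 3.4(3), $U_I=U\cap T_{I\cup\{0\}}$. By Lemma 3.4(4), $0\not\equiv_{>0}1$, so an element of ${}^*G\cup\{0\}$ which is congruent to $1$ belongs to $U$.

**Definition 3.5.** For $i\ge1$, let $B_i$ be the quotient of $U$ by $\equiv_{\mathbb N\setminus\{0,i\}}$. We call the class $[p]_i$ the *$i$-th coefficient* of $p$.

Every class has a representative in $U_i$. Indeed, $p\le(1\vee W)\vee W'$ for some $W\in T_i$ and $W'\in T_{\mathbb N\setminus\{0,i\}}$, and splitting gives $p_0\le1\vee W$ with $p_0\vee W'=p\vee W'$. Moreover, if $p,p'\in U_I$ have the same $i$-th coefficient, then $p\equiv_{I\setminus\{i\}}p'$ by Lemma 3.4(3).

**Lemma 3.6.** *There are abelian group structures on the sets $B_i$, and commutative and associative products $B_i\times B_j\to B_{i+j}$, such that*
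$$[pq]_i=[p]_i+[q]_i\quad\text{if }p\in U_I,\ q\in U_J\text{ and }i\notin I+J,\tag{2}$$
$$[pq]_{i+j}=[p]_i[q]_j\quad\text{if }p\in U_{[1,i]}\text{ and }q\in U_{[1,j]}.\tag{3}$$

*Proof.* In (2) we may enlarge $I$ and $J$ to contain $i$. If $p_0\in U_i$ represents $[p]_i$, then $p\equiv_{I\setminus\{i\}}p_0$. Hence $pq$ and $p_0q$ are congruent modulo $(I\setminus\{i\})+(J\cup\{0\})$, which contains neither $0$ nor $i$. Replacing $q$ in the same way shows that $[pq]_i$ depends only on $[p]_i$ and $[q]_i$.

In (3) we have $p\equiv_{[1,i-1]}p_0$, so $pq\equiv_{[1,i+j-1]}p_0q$, and similarly for $q$. Both operations are therefore well defined. They inherit commutativity and associativity from ${}^*G$, since $U_{>i-1}$ is a monoid and $U_{[1,i]}U_{[1,j]}\subseteq U_{[1,i+j]}$. The additive identity is $[1]_i$.

It remains to find negatives. Let $p\vee W=1\vee W$ with $W\in T_i$. Then $W\le pW\vee W^2$, so $1\le p(1\vee W)\vee W^2$. Splitting gives an element $\bar p$ with
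$$\bar p\le1\vee W\quad\text{and}\quad p\bar p\equiv_{2i}1.\tag{4}$$
Since $\bar p\equiv_{>0}p\bar p$, we have $\bar p\in U_i$ and $[p]_i+[\bar p]_i=0$. ∎

To prove distributivity we show that the graph of multiplication by a fixed element is closed under addition. The guiding observation is that if $q=1+st^j$, then $1+rt^iq$ has coefficients $r$ and $rs$ in degrees $i$ and $i+j$.

**Lemma 3.7.** *If $j<i$ and $s\in B_j$, then the map $r\mapsto rs$ from $B_i$ to $B_{i+j}$ is additive.*

*Proof.* Write $s=[q]_j$ with $q\in U_j$. Let $V$ be the set of $p\in U$ such that
$$p\le1\vee qW\vee W'\quad\text{for some }W\in T_i\text{ and }W'\in T_{>i+j}.$$
Since $2i>i+j$, this is a submonoid of $U_I$, where $I=\{i\}\cup[i+j,\infty)$. By (2), the map $\theta(p)=([p]_i,[p]_{i+j})$ is a monoid homomorphism $V\to B_i\times B_{i+j}$.

We first show that $\theta(V)$ contains each pair $(r,rs)$. Write $r=[p]_i$ with $p\le1\vee W$ and $W\in T_i$. Choose $W''\in T_j$ with $q\le1\vee W''$. Then $pq\le(1\vee qW)\vee W''$, so splitting gives $\tilde p\le1\vee qW$ with $\tilde p\equiv_jpq$. Thus $\tilde p\in V$ and $[\tilde p]_{i+j}=rs$. Since $pq\equiv_{\{j,i+j\}}p$, we also have $[\tilde p]_i=r$.

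Next we show that $p\in V$ and $[p]_i=0$ imply $[p]_{i+j}=0$. Here $p\in U_{I\setminus\{i\}}\subseteq T_{\ne i}$. Take $W,W'$ as in the definition of $V$ and put
$$Y=qW\wedge(p\vee1\vee W')\in T_{\ne i}.$$
Modularity gives $p\le1\vee Y\vee W'$. The element $Y'=q^{-1}Y$ lies below $W$, so $Y'\in T_i$ and $Y'\equiv_{i+j}qY'=Y$. Therefore $Y'\in T_i\cap T_{\ne i}=T_\emptyset$. It follows that $Y\in T_\emptyset$ and $p\in U_{>i+j}$, as required.

Now take $r,r'\in B_i$ and put $r''=-(r+r')$. Adding the pairs for $r,r',r''$ gives $rs+r's+r''s=0$. Adding those for $r+r'$ and $r''$ gives $(r+r')s+r''s=0$. The result follows. ∎

By (1) we have $c\in U_1$. Put $\tau=[c]_1$. Multiplication by $\tau$ is additive on $B_i$ for $i\ge2$, so we can form the abelian group
$$B=\varinjlim\big(B_2\xrightarrow{\tau}B_3\xrightarrow{\tau}\cdots\big).$$
The products of Lemma 3.6 induce a commutative and associative product on $B$, whose unit is the class of $\tau^2$. It is distributive by Lemma 3.7, because the summands can always be represented in a higher degree than the multiplier. Thus $B$ is a ring.

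### 3.4 The subgroups

For $A\in\Lambda$, let $B_i(A)$ be the set of classes $[p]_i$ such that $p\le At^i\vee W$ for some $W\in T_{\ne i}$. This condition does not depend on the representative. Let $B(A)$ be the union of the images of the $B_i(A)$ in $B$.

**Proposition 3.8.** *The subsets $B(A)$ make $B$ a coordinatisation of $Q$.*

*Proof.* We first show that if $p\in U_i$ and $[p]_i\in B_i(A)$, then
$$p\vee At^i\vee E=1\vee At^i\vee E\quad\text{for some }E\in T_\emptyset.\tag{5}$$
Choose $W_1\in T_i$ with $p\vee W_1=1\vee W_1$. By modularity we may assume $W_1\le1\vee p$. Then $W_1\le At^i\vee W$ for some $W\in T_{\ne i}$, and Lemma 3.4(3) lets us replace $W$ by some $E\in T_\emptyset$. This gives (5).

Multiplying inequalities of the form $p\le1\vee At^i\vee E$ shows that $B_i(A)$ is closed under addition and that $B_i(A)B_j(A')\subseteq B_{i+j}(AA')$. Using $W=At^i\vee E$ in (4) shows that $B_i(A)$ is closed under negatives. Equation (5) also gives $B_i(0)=0$.

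Since $\tau\in B_1(1)$, the transition maps respect these subgroups. So each $B(A)$ is a subgroup, (C2) holds, and it suffices to prove (C1) in each $B_i$. The assignment $A\mapsto B_i(A)$ is monotone, so only one inclusion is needed for joins and for meets.

*Joins.* Let $p\in U_i$ represent an element of $B_i(A\vee A')$. By (5), $p\le(1\vee At^i)\vee W$, where $W=A't^i\vee E$ and $E\in T_\emptyset$. Splitting gives $q\le1\vee At^i$ with $q\vee W=p\vee W$. Then $q\in U_i$ and $[q]_i\in B_i(A)$. With $\bar q$ as in (4),
$$p\bar q\le q\bar q\vee W\bar q\le A't^i\vee W'\quad\text{for some }W'\in T_{\{0,2i\}}.$$
Hence $[p]_i-[q]_i\in B_i(A')$.

*Meets.* Suppose $p\le(At^i\vee W)\wedge(A't^i\vee W)$ with $W\in T_{\ne i}$. By modularity this meet is
$$W\vee\big(At^i\wedge(A't^i\vee W_0)\big),\quad\text{where }W_0=W\wedge(A\vee A')t^i.$$
Lemma 3.4(4) gives $W_0\le\mathfrak m^\nu(A\vee A')t^i$ with $\nu$ infinite. Since $A\wedge(A'\vee\mathfrak m^\nu A)=(A\wedge A')\vee\mathfrak m^\nu A$, we obtain $p\le(A\wedge A')t^i\vee\mathfrak m^\nu At^i\vee W$. Thus $[p]_i\in B_i(A\wedge A')$.

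*The unit.* If $1\le A$, then $\tau^2\in B_2(A)$. Conversely, suppose $1\in B(A)$. Then $\tau^i=[c^i]_i$ lies in $B_i(A)$ for large $i$. By (1) we have $c\equiv_0t$, and so $c^i\equiv_{[0,i-1]}t^i$. Hence $t^i\le At^i\vee W$ for some $W\in T_{\ne i}$. Modularity lets us assume $W\le(1\vee A)t^i$. Lemma 3.4(4) now gives $1\le A\vee\mathfrak m$, and therefore $1\le A$.

*Inverses.* Let $p\in U_i$ represent an element of $B_i(g)\setminus B_i(\mathfrak mg)$. By (5), $p\le gt^i\vee W$ with $W\in T_0$. We have $p\vee W=W\vee(gt^i\wedge(p\vee W))$. This meet cannot lie below $\mathfrak mgt^i$, so $gt^i\le p\vee W$.

Multiplying by $g^{-1}t$ gives $t^{i+1}\le pg^{-1}t\vee Wg^{-1}t$, where the last term lies in $T_1$. Together with $p\equiv_i1$, this yields
$$c^{i+1}\le(1\vee t)^{i+1}\le p(1\vee g^{-1}t)\vee W'\quad\text{for some }W'\in T_{[1,i]}.$$
Splitting gives $q\le1\vee g^{-1}t$ with $pq\equiv_{[1,i]}c^{i+1}$. Since $q\equiv_{>0}pq\equiv_{>0}1$, we have $q\in U_1$. Thus $[q]_1\in B_1(g^{-1})$ and $[p]_i[q]_1=\tau^{i+1}$. The class of $\tau[q]_1$ is the inverse required in (C4). ∎

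### 3.5 The realisation

A *realisation* of a local Noether lattice $Q$ in a Noetherian local ring $(S,\mathfrak n)$ is a quantale homomorphism $\psi\colon Q\to\mathrm{Idl}(S)$ which preserves finite meets and residuals, sends principal elements to principal ideals, and satisfies $\psi(\mathfrak m)=\mathfrak n$.

A realisation reflects order, because $X\le Y$ is equivalent to $X\Rightarrow Y=1$. It also preserves lengths. Indeed, if $Y\vee a$ covers $Y$ with $a$ principal, then $a\Rightarrow Y=\mathfrak m$ by Lemma 1.2(1), and so $\psi(Y\vee a)/\psi(Y)\cong S/\mathfrak n$.

**Theorem 3.9.** *Every strongly normal local Noether lattice has a realisation in a complete Noetherian local ring. In particular, this holds for every complete normal local Noether lattice.*

*Proof.* We have constructed a coordinatisation $B$ in both cases. Let $(e_g)_{g\in G}$ be the standard basis of the group ring $B[G]$, and for $A\in\Lambda$ put
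$$\varphi(A)=\bigoplus_{g\in G}B(Ag^{-1})\,e_g.$$
Then $R=\varphi(1)$ is a subring and each $\varphi(A)$ is an $R$-submodule. By (C1), $\varphi$ preserves finite joins and binary meets. Reindexing gives $\varphi(hA)=e_h\varphi(A)$ for $h\in G$. Hence $\varphi(h)=e_hR$ and $\varphi$ preserves products. For a nonzero principal $a\in Q$ and any $A\in Q$, we obtain
$$\varphi(a\Rightarrow A)=R\cap e_a^{-1}\varphi(A)=(\varphi(A):e_a).$$

The ideal $\mathfrak M=\varphi(\mathfrak m)$ is finitely generated, and it is proper by (C3). By (C4), each nonzero homogeneous element of $R/\mathfrak M$ is invertible. The abelian group $G$ is torsion-free and can therefore be totally ordered. Comparing leading terms shows that $R/\mathfrak M$ is a domain. Let $(S,\mathfrak n)$ be the completion of $R_{\mathfrak M}$, which is Noetherian by Section 1.3.

Set $\psi(A)=\varphi(A)S$. Every join in $Q$ is a finite join, so $\psi$ is a quantale homomorphism. It sends principal elements to principal ideals and $\mathfrak m$ to $\mathfrak n$. It remains to prove
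$$\psi(A\wedge A')=\psi(A)\cap\psi(A')\quad\text{and}\quad\psi(a\Rightarrow A)=(\psi(A):\psi(a))\tag{6}$$
for nonzero principal $a$, since a general residual is a finite meet of these ones.

Localisation preserves both operations, and $R_{\mathfrak M}/\mathfrak M^jR_{\mathfrak M}=S/\mathfrak n^j$. So (6) holds when $A$ and $A'$ lie above a power of $\mathfrak m$. In general, given $k$, Lemma 1.2(2) provides a $j$ with
$$(A\vee\mathfrak m^j)\wedge(A'\vee\mathfrak m^j)\le(A\wedge A')\vee\mathfrak m^k\quad\text{and}\quad a\Rightarrow(A\vee\mathfrak m^j)\le(a\Rightarrow A)\vee\mathfrak m^k.$$
Therefore each right-hand side in (6) is contained in the corresponding left-hand side plus $\mathfrak n^k$. Krull's intersection theorem in $S$ removes the term $\mathfrak n^k$. The opposite inclusions hold for any quantale homomorphism. ∎

**Theorem 3.10.** *A local Noether lattice is regular of dimension $d$ if and only if it has a realisation in a regular local ring of dimension $d$. The ring may be taken to be complete.*

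*Proof.* A regular local Noether lattice has a realisation in a complete ring by Proposition 2.5 and Theorem 3.9. Any realisation satisfies $\ell[\mathfrak m^k,1]=\ell(S/\mathfrak n^k)$ for all $k$. In particular, $\mathfrak m$ and $\mathfrak n$ need the same number of generators. Both directions now follow from Proposition 2.2 and the corresponding characterisation of regular local rings. ∎

Normality is needed even for complete domains. As in [3], the obstruction comes from Desargues' theorem.

**Example 3.11.** Hall [6] constructs non-Desarguesian projective planes on whose points an infinite cyclic group of collineations acts simply transitively. Identify the points of such a plane with the group. For nonempty subspaces $V,V'$, let $VV'$ be the span of their elementwise product.

Let $Q$ consist of $0$, $1$ and the pairs $(n,V)$ with $n\ge1$ and $V$ a nonempty subspace. Put $(n,V)\le(n',V')$ if $n>n'$, or if $n=n'$ and $V\subseteq V'$. Define $(n,V)(n',V')=(n+n',VV')$.

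This is a modular quantale with the ascending chain condition. For each point $h$, multiplication by $(n,\{h\})$ maps $Q$ isomorphically onto the downset of that element, which is therefore principal by modularity. So $Q$ is a complete local Noether lattice and a domain. The interval $[\mathfrak m^2,\mathfrak m]$ is the lattice of subspaces of the plane. It violates the Arguesian law, which holds in every lattice of ideals [9]. Thus $Q$ has no lattice embedding in any $\mathrm{Idl}(S)$.

## 4 Homological theorems for quantales

In this section $Q$ is a regular local Noether lattice and $\psi$ is a realisation in a regular local ring $S$.

**Theorem 4.1.** *Every nonzero principal element of $Q$ is a product of principal primes, uniquely up to order. Every prime of height one is principal.*

*Proof.* Let $a,b$ be nonzero principal elements and put $A=a\wedge b$. By (R1), $\psi(A)=\psi(a)\cap\psi(b)$ is a nonzero principal ideal. Hence $\ell[\mathfrak mA,A]=1$. By Lemma 1.2(1), any principal element below $A$ but not below $\mathfrak mA$ equals $A$.

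The nonzero principal elements thus form a cancellative monoid with least common multiples, in which $1$ is the only unit. In such a monoid irreducible elements are prime. The ascending chain condition gives factorisations into irreducibles, and these are then unique. A prime of this monoid is prime in $Q$, since principal elements generate $Q$ under joins. Finally, every nonzero prime of $Q$ lies above one of these primes, which gives the last assertion. ∎

Localisation takes more work, since $\psi$ need not preserve primes. We compare conormal modules, as in the descent of regularity along flat maps of rings.

**Theorem 4.2.** *The localisation $Q_{\mathfrak p}$ is regular for every prime $\mathfrak p$ of $Q$. Moreover, each associated prime of $\psi(\mathfrak p)$ has the same height as $\mathfrak p$.*

*Proof.* Put $\mathfrak a=\psi(\mathfrak p)$, and let $\psi_*$ be the right adjoint of $\psi$. It sends prime ideals to primes. If $s\not\le\mathfrak p$ is principal, then $s\Rightarrow\mathfrak p=\mathfrak p$, so a generator of $\psi(s)$ is a non-zero-divisor modulo $\mathfrak a$. Hence $\psi_*(\mathfrak P)=\mathfrak p$ for every associated prime $\mathfrak P$ of $\mathfrak a$.

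Choose principal elements $y_1,\dots,y_h\le\mathfrak p$ whose join is $\mathfrak p$ in $Q_{\mathfrak p}$, with $h$ minimal. Their images generate $\mathfrak a_{\mathfrak P}$ at each associated prime $\mathfrak P$. Put
$$C_i=\mathfrak p^2\vee y_1\vee\dots\vee y_i.$$
The residual $y_i\Rightarrow C_{i-1}$ lies above $\mathfrak p$. If it were larger, then $y_i\le C_{i-1}$ in $Q_{\mathfrak p}$, and Lemma 1.2(1) would make $y_i$ redundant. So it equals $\mathfrak p$, and $\psi(C_i)/\psi(C_{i-1})\cong S/\mathfrak a$.

Let $\mathfrak P$ be minimal over $\mathfrak a$. We have just shown that the surjection
$$(S_{\mathfrak P}/\mathfrak a_{\mathfrak P})^h\to\mathfrak a_{\mathfrak P}/\mathfrak a_{\mathfrak P}^2$$
has source and target of the same finite length. It is therefore an isomorphism. By (R1) and (R2), $\mathfrak a_{\mathfrak P}$ is generated by a regular sequence of length $h$. Thus $\mathfrak P$ has height $h$, and generators of the $\psi(y_i)$ form a system of parameters of $S_{\mathfrak P}$.

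Working downwards, choose primes $\mathfrak P=\mathfrak P_h\supseteq\dots\supseteq\mathfrak P_0$ with $\mathfrak P_i$ minimal over $\psi(y_1\vee\dots\vee y_i)$. The prime $\mathfrak P_{i-1}$ has height at most $i-1$, while the first $i$ parameters generate an ideal of height $i$ in $S_{\mathfrak P}$. So $y_i$ lies below $\psi_*(\mathfrak P_i)$ but not below $\psi_*(\mathfrak P_{i-1})$. This gives a chain of primes of length $h$ ending at $\mathfrak p$. Hence $Q_{\mathfrak p}$ is regular of dimension $h$.

At any associated prime, the localisation of $\mathfrak a$ now has height $h$ and is generated by $h$ elements. It is unmixed [11, Theorem 17.6], so that prime is minimal over $\mathfrak a$. ∎

**Corollary 4.3.** *Let $\mathfrak p$ and $\mathfrak q$ be primes of $Q$.*

1. *If $\mathfrak r$ is a prime minimal over $\mathfrak p\vee\mathfrak q$, then $\operatorname{ht}\mathfrak r\le\operatorname{ht}\mathfrak p+\operatorname{ht}\mathfrak q$.*
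2. *If $\mathfrak p$ has height $h\ge1$, then $\mathfrak p^{(hn)}\le\mathfrak p^n$. That is, $sX\le\mathfrak p^{hn}$ and $s\not\le\mathfrak p$ imply $X\le\mathfrak p^n$.*

*Proof.* For (1), Theorem 4.2 lets us localise and assume $\mathfrak r=\mathfrak m$. Then $\psi(\mathfrak p)+\psi(\mathfrak q)$ contains a power of $\mathfrak n$. Apply (R3) to minimal primes of the two summands, whose heights are given by Theorem 4.2.

For (2), we may take $s$ principal. A generator of $\psi(s)$ avoids all associated primes of $\psi(\mathfrak p)$, so $\psi(X)\subseteq\psi(\mathfrak p)^{(hn)}$. Theorem 4.2 and (R4) give $\psi(X)\subseteq\psi(\mathfrak p^n)$, and $\psi$ reflects order. ∎

## 5 Tangent vectors and nonsingularity

### 5.1 The comparison map

Manuell [10, Section 4.3] calls a quantale $Q$ *nonsingular* if a certain frame homomorphism $\mathfrak d_Q$, defined on the localic reflection of its tangent bundle, is injective. He conjectures that a Noetherian ring $R$ is regular if and only if $\mathrm{Idl}(R)$ is nonsingular.

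For $Q=\mathrm{Idl}(R)$, the presentations in [10] of the domain and codomain of $\mathfrak d_Q$ can be taken to be finitary. Both frames are therefore coherent, and we can describe the map on points.

- The points of the domain form the space $\mathcal T$ of pairs $(\mathfrak p,J)$, where $\mathfrak p$ is prime and $J\supseteq\mathfrak p^2$ is $\mathfrak p$-primary. Its subbasic opens are given by the conditions $f\notin\mathfrak p$ and $f\notin J$.
- The points of the codomain form the space $\mathcal P$ of pairs of primes $\mathfrak q\subseteq\mathfrak p$, with the topology induced by the topological product $\operatorname{Spec}R\times\operatorname{Spec}R$.

The definition of $\mathfrak d_Q$ says that it is induced by the continuous map $\delta(\mathfrak q,\mathfrak p)=(\mathfrak p,J(\mathfrak q,\mathfrak p))$ for which the ideals $J(\mathfrak q,\mathfrak p)\supseteq\mathfrak q$ are as small as possible.

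The space $\mathcal P$ is Noetherian, so $\mathfrak d_Q$ preserves compact elements. By Stone duality, $Q$ is nonsingular exactly when $\delta$ is surjective.

**Proposition 5.1.** *If $R$ is a regular ring of dimension at least two, then $\mathrm{Idl}(R)$ is singular.*

*Proof.* Choose a prime $\mathfrak p$ of height two, and $x,y\in R$ giving regular parameters of $R_{\mathfrak p}$. Suppose $\delta(\mathfrak q,\mathfrak p)=(\mathfrak p,\mathfrak p^{(2)})$. Since $x\notin\mathfrak p^{(2)}$, continuity gives $f\notin\mathfrak q$ and $g\notin\mathfrak p$ such that $x\notin J(\mathfrak q',\mathfrak p')$ whenever $f\notin\mathfrak q'$ and $g\notin\mathfrak p'$.

For $n\ge2$, let $\mathfrak q_n$ be the contraction of $(x+y^n)R_{\mathfrak p}$. These are distinct primes of height one. Since $f$ is nonzero in $R_{\mathfrak p}$, it avoids one of them. But $x\in\mathfrak q_n+\mathfrak p^2\subseteq J(\mathfrak q_n,\mathfrak p)$, a contradiction. ∎

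**Example 5.2.** The other implication fails for the singular ring
$$R=\mathbb F_2[x,y]_{(x,y)}\big/\big(xy(x+y)(x^2+xy+y^2)\big).$$
This is a reduced ring of dimension one with four minimal primes. For each minimal prime $\mathfrak q$, set $J(\mathfrak q,\mathfrak q)=\mathfrak q$ and $J(\mathfrak q,\mathfrak m)=\mathfrak q+\mathfrak m^2$. Also set $J(\mathfrak m,\mathfrak m)=\mathfrak m$.

These are the least permissible values. They are monotone on the finite space $\mathcal P$, hence continuous, and so they define $\delta$. The three linear factors give the three lines of $\mathfrak m/\mathfrak m^2$, the quadratic factor gives the zero subspace, and $\mathfrak m$ gives the whole space. Thus $\delta$ is surjective and $\mathrm{Idl}(R)$ is nonsingular.

The same ring shows that the characterisation of regularity by subspaces of tangent spaces in [10, Section 4.3] fails over finite residue fields.

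### 5.2 Weighted tangent vectors

There is nonetheless a characterisation of regularity in terms of quantale maps. We need to let different directions vanish to different orders.

For $k\ge1$, let $\mathcal N_k=\{0\}\cup\{k,k+1,\dots,\infty\}$ be the quantale with minimum as join and addition as multiplication. Let $\mathcal D_k$ be its quotient in which all values $n\ge2k$ are identified. Inequalities between values will refer to the numerical order. For $k=1$, maps into these quantales are the valuations and first-order tangent data of [10, Section 2.3].

**Definition 5.3.** A quantale $Q$ is *unobstructed* if, for every $k\geq 1$, every homomorphism $Q\to\mathcal D_k$ lifts to a homomorphism $Q\to\mathcal N_k$.

**Theorem 5.4.** *For a Noether lattice $Q$, the following are equivalent:*

1. *$Q$ is unobstructed;*
2. *$Q_{\mathfrak p}$ is regular for every prime $\mathfrak p$;*
3. *$Q_{\mathfrak m}$ is regular for every maximal element $\mathfrak m<1$.*

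*In particular, a Noetherian ring $R$ is regular if and only if $\mathrm{Idl}(R)$ is unobstructed.*

*Proof.* Conditions (2) and (3) are equivalent by Theorem 4.2.

Given $f\colon Q\to\mathcal D_k$, the largest element with nonzero value is a prime $\mathfrak p$, which we call the centre of $f$. Both $f$ and any lift of it factor through $Q_{\mathfrak p}$. It therefore suffices to show that a local $Q$ is regular exactly when all maps with centre $\mathfrak m$ lift. Such maps correspond to chains
$$\mathfrak m=J_k\ge J_{k+1}\ge\dots\ge J_{2k}\ge\mathfrak m^2,$$
where $f(A)\ge j$ if and only if $A\le J_j$.

Suppose $Q$ is regular of dimension $d$ and such a chain is given. Starting at $\mathfrak m^2$, adjoin principal elements one at a time to reach each $J_j$ in turn. Since $\ell[\mathfrak m^2,\mathfrak m]=d$, this gives generators $x_1,\dots,x_d$ of $\mathfrak m$ and weights $w_i\in[k,2k]$ with
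$$J_j=\mathfrak m^2\vee\bigvee_{w_i\ge j}x_i=\bigvee_{w\cdot\alpha\ge j}x^\alpha.$$
Form the leading exponent $v$ for these weights. By Lemma 2.1, the map $A\mapsto w\cdot v(A)$, with $0\mapsto\infty$, is a homomorphism to $\mathcal N_k$. The displayed formula shows that it lifts $f$.

Conversely, suppose the lifts exist, and write $\mathfrak m=x_1\vee\dots\vee x_d$ with the $x_i$ principal and $d$ minimal. Given $e\ge2$, put $k=e^d$ and $w_i=k+e^{i-1}<2k$. The chain $J_j=\mathfrak m^2\vee\bigvee_{w_i\ge j}x_i$ defines a map $f$, and minimality of $d$ gives $f(x_i)=w_i$.

A lift $u$ satisfies $u(x^\alpha)=w\cdot\alpha$ and $u(\mathfrak m^e)\ge ke$. For $|\alpha|<e$, the numbers $w\cdot\alpha$ are distinct and less than $ke$. Adjoining these monomials to $\mathfrak m^e$ in decreasing order of weight therefore gives a strictly increasing chain of length $\binom{d+e-1}{d}$. So (H) holds, and $Q$ is regular by Proposition 2.2. ∎
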